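# The chasm at size six, one vertex at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bera, Pashanasangi and Seshadhri proved that, for $k\le5$, all $k$-vertex subgraphs of a graph with $m$ edges and degeneracy $\kappa$ can be counted in expected time $O(m\kappa^{k-2})$. They also proved that the Triangle Detection Conjecture rules out near-linear time for every $k\ge6$. We give a short, self-contained proof of their theorem. The algorithm deletes one pattern vertex at a time. It works because a graph on at most five vertices has a vertex of degree at most one or has diameter at most two. The proof needs no pattern orientations, decompositions, homomorphism counts or hashing. As a by-product, the algorithm is deterministic and uses $O(m)$ space for every $\kappa$.

## 1. The theorem and its known proofs

Graphs are simple. The input $G$ has $n$ vertices and $m\ge1$ edges. Its *degeneracy* $\kappa$ is the least integer such that every nonempty subgraph has a vertex of degree at most $\kappa$.

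For a constant $k$, the problem $\text{SUB-CNT}_k$ asks for the number of copies in $G$, not necessarily induced, of each connected $k$-vertex *pattern* $H$. For $k=1$ the answer is $n$, so we take $k\ge2$. As in [3], the input is connected, so $n\le m+1$. The model is the word RAM with $O(\log n)$-bit words.

**Triangle Detection Conjecture** (Abboud and Vassilevska Williams [1]). There is a constant $\gamma>0$ such that deciding whether an $m$-edge graph contains a triangle requires expected time $\Omega(m^{1+\gamma})$.

**Theorem.**

1. For $2\le k\le5$, $\text{SUB-CNT}_k$ can be solved deterministically in time $O(m\kappa^{k-2})$ and space $O(m)$.
2. Assume the Triangle Detection Conjecture, with constant $\gamma$. For every $k\ge6$ and every $f:\mathbb N\to\mathbb N$, no algorithm solves $\text{SUB-CNT}_k$ in expected time $o(m^{1+\gamma}f(\kappa))$. This already holds for counting one fixed connected $k$-vertex pattern.

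With expected time and no space bound in part 1, this is the main theorem of Bera, Pashanasangi and Seshadhri [3].

### Previous proofs

Chiba and Nishizeki [7] handled cliques and 4-cycles, which essentially settles $k\le4$. I know of two routes to $k=5$.

* **The original proof [3]** sums over the acyclic orientations of the pattern. For each one, it lists the copies of a largest rooted out-tree. It counts their completions by a case analysis, using three hash tables of total size $O(m\kappa^3)$ and correction terms for reused vertices.
* **The later route** converts copies to homomorphisms by Möbius inversion and again sums over acyclic orientations. It shows that each orientation has a DAG tree decomposition of width one. It then runs Bressan's dynamic program [5], which lists the images of rooted pieces and joins them through dictionaries. Bera, Pashanasangi and Seshadhri [4] and, independently, Gishboliner, Levanzov and Shapira showed that width one holds for all orientations exactly when the pattern has no induced cycle of length at least six; see the joint paper [2]. For $k\le5$, the bound stated in [5] becomes $O(n\kappa^{k-1}\log n)$, and hashing removes the logarithm.

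On five vertices one can check width one directly, but the other steps of the second route remain. A constant-space variant is known [9], but its time bound is quadratic already for the 4-cycle.

### What is new

The new contribution is the proof of part 1. It replaces the machinery above by an induction on the undirected pattern, with one weight array for each pattern vertex.

The key observation concerns the scan that Chiba and Nishizeki use for 4-cycles. This scan reaches every vertex of a copy of *any* pattern with at most five vertices and minimum degree at least two. Vertices of smaller degree can be absorbed into the weights. Determinism and the $O(m)$ space bound require no extra work, and I have not found that space bound, independent of $\kappa$, in the literature. The proof does not give the classification of larger patterns in [2, 4].

The individual tools have precedents:

* Inequality (1), the recursion on neighbourhoods in rule (b), and the scan in rule (c) come from [7]. See [6] for an array-based version of the scan.
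* Kowalik [10] combined the degree order with an orientation of small out-degree to handle 5-cycles; see also [8].
* Rule (a) is the familiar step of multiplying counts and subtracting collisions, used for example in [12].

Part 2 uses the subdivision idea of [3]. A different choice of pattern removes their cases modulo 3 and their exception at $k=8$.

The only outside result we use is that a minimum-degree deletion order can be computed in linear time [11].

## 2. Proof of part 1

### Setup

Repeatedly delete a vertex of minimum degree from the input, directing its remaining edges away from it. This gives, in linear time, an orientation with all out-degrees at most $\kappa$.

Call a graph equipped with such an orientation a *host*. Subgraphs of hosts are hosts, with the same $\kappa$. For a host $G=(V,E)$, put $|G|=|V|+|E|$. Neighbourhoods $N(v)$ and degrees $d(v)$ ignore the orientation, which is used for only two facts.

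First, for $S\subseteq V$, the induced subgraph $G[S]$ has size $O(\kappa|S|)$ and can be built in that time: mark $S$ and scan its out-edges. Second,

$$
\sum_{uv\in E}\min\{d(u),d(v)\}\ \le\ \sum_{u\to v}d(u)\ \le\ \kappa\sum_{u\in V}d(u)\ =\ 2\kappa|E|. \tag{1}
$$

An *embedding* of $H$ in $G$ is an injection $\varphi:V(H)\to V$ that sends edges to edges. Given a weight function $w_x:V\to\mathbb Z$ for each $x\in V(H)$, define

$$
Z(H,G,w)=\sum_{\varphi}\ \prod_{x\in V(H)}w_x(\varphi(x)),
$$

where the sum is over all embeddings. If all weights are 1, the number of copies of $H$ is $Z(H,G,w)/|\mathrm{Aut}(H)|$.

Call $H$ **$c$-easy** if $Z(H,G,w)$ can be computed in $O(\kappa^c|G|)$ steps for all hosts and weights. An arithmetic operation counts as one step. From now on, patterns and hosts may be disconnected.

### Deleting a vertex

**Lemma.** Let $H$ have $k$ vertices, where $2\le k\le5$, and let $c\ge0$.

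* **(a)** If $H$ has a vertex of degree at most 1 and all $(k-1)$-vertex graphs are $c$-easy, then $H$ is $c$-easy.
* **(b)** If $x$ is adjacent to all other vertices of $H$ and $H-x$ is $c$-easy, then $H$ is $(c+1)$-easy.
* **(c)** If $H$ has minimum degree at least 2 and every $H-x$ is $c$-easy, then $H$ is $(c+2)$-easy. If moreover $H=C_4$, then $H$ is $(c+1)$-easy.

**Proof of (a).** Let $x$ have degree at most 1. If $x$ has a neighbour, call it $y$ and put $A(v)=N(v)$. If $x$ is isolated, let $y$ be any other vertex and put $A(v)=V\setminus\{v\}$. In both cases, all the sums
$$s(v)=\sum_{u\in A(v)}w_x(u)$$
can be computed in $O(|G|)$ steps in total.

An embedding $\psi$ of $H-x$ extends by $x\mapsto u$ exactly when $u$ lies in $A(\psi(y))$ and is not already used by $\psi$. The sum of $w_x(u)$ over these $u$ is

$$
s(\psi(y))-\sum_{z\ne x,y}\mathbf 1\big[\psi(z)\in A(\psi(y))\big]\,w_x(\psi(z)).
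$$

If $x$ is isolated, let $H_z=H-x$. Otherwise, let $H_z$ be $H-x$ with the edge $yz$ added if it is absent. The indicator equals 1 exactly when $\psi$ is an embedding of $H_z$. Multiplying by the weight of $\psi$ and summing gives

$$
Z(H,G,w)=Z\big(H-x,\,G,\,w[y\leftarrow w_ys]\big)-\sum_{z\ne x,y}Z\big(H_z,\,G,\,w[z\leftarrow w_zw_x]\big).
$$

Here $w[y\leftarrow g]$ means $w$ with $w_y$ replaced by $g$, and products are pointwise. Every pattern on the right has $k-1$ vertices. ∎

**Proof of (b).** Grouping embeddings by the image $v$ of $x$ gives

$$
Z(H,G,w)=\sum_{v\in V}w_x(v)\,Z\big(H-x,\,G[N(v)],\,w\big).
$$

The graphs $G[N(v)]$ have total size and construction time $O(|V|+\kappa\sum_v d(v))=O(\kappa|G|)$. ∎

**Proof of (c).** We start with the observation that uses $k\le5$:

> $(*)$ For distinct $x,z\in V(H)$, the vertex $z$ lies on a two-edge path that starts at $x$.

If $z$ is adjacent to $x$, continue to another neighbour of $z$. If not, then $x$ and $z$ each have at least two neighbours among at most three other vertices, so they have a common neighbour.

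Order $V$ by degree, breaking ties by index, and write $\prec$ for this order. For $v\in V$, let $B_v$ be the graph formed by the edges $ab$ such that $v,a,b$ is a path and $a,b\prec v$. Let $G_v=G[V(B_v)]$.

Define weights $w^{x,v}$ from $w$ by setting $w_y$ to zero outside $N(v)$, for each neighbour $y$ of $x$ in $H$. We claim that

$$
Z(H,G,w)=\sum_{v\in V}\ \sum_{x\in V(H)}w_x(v)\,Z\big(H-x,\,G_v,\,w^{x,v}\big). \tag{2}
$$

Group the embeddings of $H$ by the $\prec$-largest vertex $v$ of their image and its preimage $x$. By $(*)$, such an embedding sends every other vertex into $V(B_v)$. It therefore restricts to an embedding of $H-x$ in $G_v$ that sends the neighbours of $x$ into $N(v)$.

Conversely, every such embedding of $H-x$ extends by $x\mapsto v$ to an embedding of $H$ with largest vertex $v$, because all vertices of $G_v$ precede $v$. All other embeddings of $H-x$ in $G_v$ have weight zero under $w^{x,v}$. This proves (2).

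To build $B_v$, scan $N(v)$, and then scan $N(a)$ for each neighbour $a\prec v$. By (1), the total time and size over all $v$ are

$$
O\Big(|G|+\sum_{v}\ \sum_{a\in N(v),\ a\prec v}d(a)\Big)=O(\kappa|G|).
$$

The induced graphs $G_v$, with their weights, thus have total size and construction time $O(\kappa^2|G|)$. So (2) can be evaluated in $O(\kappa^{c+2}|G|)$ steps.

If $H=C_4$, each edge of $H-x$ is the second edge of a path from $x$, so its image already lies in $B_v$. Then (2) holds with $B_v$ in place of $G_v$, which saves a factor $\kappa$. ∎

### The induction

The one-vertex graph is 0-easy. Rules (a) and (c) cover all patterns on two to five vertices, so they already give linear time for bounded $\kappa$. The exact exponents follow by using (b) as well.

* **Two vertices.** Both graphs are 0-easy by (a).
* **Three vertices.** The triangle is 1-easy by (b). All other graphs, including the path $P_3$, are 0-easy by (a).
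* **Four vertices.** $K_4$ is 2-easy by (b), and every other graph $H$ is 1-easy. If $H$ has a vertex of degree at most 1, this follows from (a). Otherwise its missing edges form a nonempty matching, so $H$ is $K_4$ minus an edge or is $C_4$. Rules (b) and (c), respectively, reduce these to $P_3$ at the cost of one factor $\kappa$.
* **Five vertices.** If $H$ has a vertex of degree at most 1 or of degree 4, it is 3-easy by (a) or (b). Otherwise $H$ contains no $K_4$, since a neighbour of the fifth vertex would have degree 4. Hence every $H-x$ is 1-easy, and $H$ is 3-easy by (c).

Thus every $k$-vertex pattern is $(k-2)$-easy for $2\le k\le5$.

### Implementation and space

Each local graph inherits its edge directions and is passed to the recursive call with its vertices renumbered $1,2,\dots$. Marks and new numbers are kept in arrays indexed by the current host's vertices. A call allocates these arrays once and clears the entries it touched after each $v$. The scan meets an edge of $B_v$ twice only if both ends lie in $N(v)$, in which case we record it only from its $\prec$-smaller end.

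Weights start at 1, and one level of recursion raises an upper bound $W\ge1$ on them to at most $nW^2$. There are at most five levels. All numbers are therefore $n^{O(1)}$, and each arithmetic operation takes constant time.

Recursive calls are made one at a time, and each level stores one subgraph of the input and a constant number of vertex arrays. The algorithm thus takes time $O((n+m)\kappa^{k-2})$ and space $O(n+m)$. Since $n\le m+1$, part 1 follows. ∎

## 3. Proof of part 2

Fix $k\ge6$. Let $H_k$ be a 6-cycle with $k-6$ leaves attached to one of its vertices.

Let $F$ be an instance of triangle detection with $m$ edges and no isolated vertices. Join its components by bridges, which creates no cycle. Form $G$ by subdividing every edge once and attaching $k-6$ new leaves to every original vertex. Then $G$ is connected, has $O(m)$ edges, and is built in $O(m)$ time.

Every new vertex has degree at most 2, and no two original vertices are adjacent in $G$. So every nonempty subgraph of $G$ has a vertex of degree at most 2, and $\kappa(G)\le2$.

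The cycles of $G$ are exactly the subdivided cycles of $F$. A copy of $H_k$ in $G$ therefore gives a triangle in $F$. Conversely, a triangle in $F$ gives a 6-cycle in $G$, and the leaves at one of its original vertices complete it to a copy of $H_k$.

An algorithm that counts $H_k$ in expected time $o(m^{1+\gamma}f(\kappa))$ would thus detect triangles in expected time
$$O(m)+o\big(m^{1+\gamma}\max\{f(1),f(2)\}\big)=o(m^{1+\gamma}),$$
contradicting the conjecture. ∎

## 4. Remarks

These are not needed for the theorem.

**Where the induction stops.** Observation $(*)$ is the inequality $2+2>3$. It fails for $C_6$, which has minimum degree two and diameter three, and $C_6$ is the hard pattern of Section 3.

**Variants.** The algorithm also counts disconnected patterns. Induced counts follow within the same bounds. Indeed, the number of embeddings of $H$ is the sum of the numbers of induced embeddings of its supergraphs on $V(H)$, and this is a triangular linear system of constant size.

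**Cycles as hard patterns.** The proof in [3] also shows that $C_k$ is hard for $k\ge6$, $k\ne8$, and [2] covers $k=8$ too. Inclusion–exclusion over colours, in the spirit of [2, 4], gives all these cases at once.

Replace each edge of the connected graph $F$ by three internally disjoint paths, with colours $1,2,3$ and lengths $2,2,k-4$. For nonempty $I\subseteq\{1,2,3\}$, let $G_I$ consist of the paths with colours in $I$. As above, $G_I$ is connected, has $O(m)$ edges and has degeneracy at most 2.

Every cycle is a union of whole paths. A $k$-cycle that uses all three colours therefore consists of exactly one path of each colour, and so comes from a triangle of $F$. Each triangle gives six such cycles. Hence

$$
6\cdot\#\text{triangles}(F)=\sum_{\emptyset\ne I\subseteq\{1,2,3\}}(-1)^{3-|I|}\,\#C_k(G_I),
$$

and part 2 holds with $C_k$ as the pattern for every $k\ge6$.
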